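\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\mH}{{\mathbb H}}
\newcommand{\mV}{{\mathbb V}}
\newcommand{\mK}{{\mathbb K}}
\newcommand{\mN}{{\mathbb N}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bC}{{\bf C}}
\newcommand{\co}{{\mathscr O}}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\hcC}{{\widehat{\cC}}}
\newcommand{\oK}{{\overline{K}}}
\newcommand{\oF}{{\overline{F}}}
\newcommand{\oR}{{\overline{R}}}
\newcommand{\rC}{{\rm C}}
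\newcommand{\gp}{{\rm gp}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title[On the local $p$-adic Simpson correspondence]
{On the local $p$-adic Simpson correspondence:\\ descent by a resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note gives a short proof of the {\em local $p$-adic Simpson correspondence} of Abbes and Gros \cite{AG}, for the same logarithmic schemes \eqref{setting} and with the same smallness bounds. The correspondence is given by two functors $\mH$ and $\mV$ \eqref{functors} between semilinear representations of a geometric fundamental group $\Delta$ and Higgs modules. The theorem has four parts.
\begin{itemize}
\item[(A)] With integral or rational coefficients, $\mH$ and $\mV$ are quasi-inverse equivalences between Dolbeault representations and solvable Higgs modules (\cite{AG} 12.15, 12.24; here \ref{equivalence}).
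\item[(B)] The continuous cohomology of a rational Dolbeault representation $M$ is computed by the Dolbeault complex of $\mH(M)$ (\cite{AG} 12.26; here \ref{comparison}).
\item[(C)] A rational Higgs module is solvable if and only if it is small, and rational Dolbeault representations are small (\cite{AG} 13.25, 13.26; here \ref{solvable-small}).
\item[(D)] Small integral representations are Dolbeault, small integral Higgs modules are solvable, and $\mH$ and $\mV$ are quasi-inverse equivalences between them (\cite{AG} 13.20, 14.6, 14.7; here \ref{main}).
\end{itemize}

The hard point is that a small representation is Dolbeault. It is usually deduced from Faltings' descent theorem, and the proofs of that theorem known to us approximate a nonabelian cocycle step by step. Faltings (\cite{Fa05} Lemma~1) and Abbes and Gros (\cite{AG} 14.1--14.4) work modulo slowly increasing powers of $p$. At each step they kill an obstruction in ${\rm H}^2$ and correct by a class in ${\rm H}^1$, and they glue the results by a uniqueness statement. Wang (\cite{Wa} \S3), following (\cite{DLLZ} Appendix~A), conjugates the cocycle infinitely often, as in the Tate--Sen method \cite{Sen,BC08}. Other versions of the theory are found in \cite{AGT26,AHLB,He,MW,MT,SW}.

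We construct the invariant vectors directly, by three linear operations on an almost invariant basis. We average it over a subgroup, apply the constant terms of $d$ resolvents, and form Mahler series. The resolvents exist by a geometric series \eqref{resolvent}. Thus the proof of (D) uses no cohomology in positive degree, no nonlinear iteration and no gluing, and descent becomes a corollary \eqref{descent}.

Section~\ref{sec-not} fixes conventions. Section~\ref{sec-pur} describes the geometric setting and quotes the almost purity theorem \eqref{purity}. As in \cite{AG}, this theorem is taken as known; it is the only deep result we use. We turn it into a bounded measure \eqref{measure}, which is a limiting form of Tate's trace argument (\cite{Ta} \S3.2). Section~\ref{sec-HT} writes the Higgs--Tate algebra in coordinates. Section~\ref{sec-coh} reduces its Galois acyclicity, due to Tsuji (cf.\ \cite{AG} 11.7), to the Poincar\'e lemma; similar computations occur in \cite{BMS,MW,Wa}. Sections~\ref{sec-dolb} and \ref{sec-small} prove (A), (B) and (C). They are condensed forms of arguments of Abbes, Gros and Tsuji, arranged around one criterion \eqref{criterion}. Section~\ref{sec-desc} contains the new argument and proves (D). Its two ingredients are classical: the stability of Riesz projectors under perturbation (\cite{TK} IV \S3), and the description of Sen's modules by analytic vectors \cite{BC16,Pan,RC}. We know of no earlier proof of descent by a resolvent.

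We take definitions and constructions from \cite{AG} and prove what we need about them. Its comparisons with Faltings' extension and with Hyodo's theory (\cite{AG} 10.18, \S15) are complements to the correspondence, and are not treated. Neither is the converse of the last assertion of (C), which is left open in (\cite{AG} 14.17) and was later proved by Tsuji \cite{Ts}.

\section{Notation and conventions}\label{sec-not}

\subsection{}\label{fields}
Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field of characteristic $p$. Let $\pi$ be a uniformizer, $\oK$ an algebraic closure and $C$ its completion, with $|p|=1/p$. We fix compatible powers $p^\alpha\in\oK$ $(\alpha\in\mQ)$ and a compatible system $\epsilon=(\zeta_{p^m})$ of primitive $p^m$-th roots of unity. Put $\omega=|\zeta_p-1|=|p|^{1/(p-1)}$. For a root of unity $\zeta\neq1$ of $p$-power order and an integer $k\geq 1$,
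\begin{equation}\label{estimates}
|\zeta-1|\geq\omega,\qquad |k|\geq|k!|\geq\omega^{k-1},\qquad \lim_{k\to\infty}|k!|^{1/k}=\omega .
\end{equation}
For $n\in\mN^d$ we use the multi-index notation $|n|$, $n!$, $y^n$, $\binom yn$.

\subsection{}\label{norms}
For a torsion-free $\co_\oK$-module $M$, we put $M_\mQ=M[\frac1p]$ and
\[
|x|=\inf\{|a| : a\in\oK^\times,\ x\in aM\}\qquad(x\in M_\mQ).
\]
Elements with $|x|<1$ lie in $M$. If $M$ is $p$-adically complete and separated, $M_\mQ$ is a Banach space over $C$.

Let $D$ be a torsion-free $\co_C$-algebra which is $p$-adically complete and separated. If $M$ is a free $D$-module with a finite basis $(x_j)$, the norm of an element is the largest norm of its coordinates. Moreover, {\em any family $(x'_j)$ with $|x'_j-x_j|<1$ is again a basis of $M$}. A finite projective module over $D$ or $D_\mQ$ carries the $p$-adic topology. This is the topology it has as a direct summand of a finite free module.

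\subsection{}\label{koszul}
We write $\mK(u_1,\dots,u_d;E)$ for the cohomological Koszul complex of commuting endomorphisms $u_i$ of a module $E$. It is the fibre of $u_d$ acting on $\mK(u_1,\dots,u_{d-1};E)$. So if $u_d$ is surjective, it is quasi-isomorphic to its subcomplex $\mK(u_1,\dots,u_{d-1};\ker u_d)$. In particular it is acyclic if some $u_i$ is bijective. If the $v_i$ are automorphisms commuting with each other and with the $u_j$, the maps $\prod_{i\in I}v_i$, for $I\subset\{1,\dots,d\}$, identify it with $\mK(v_1u_1,\dots,v_du_d;E)$.

We write $\rC^\bullet(G,E)$ for continuous cochains. Suppose that $\Gamma=\bigoplus_{i=1}^d\mZ_p\gamma_i$ acts continuously by isometries on a Banach space $E$. Then $\rC^\bullet(\Gamma,E)$ is quasi-isomorphic to $\mK(\gamma_1-1,\dots,\gamma_d-1;E)$, functorially in $E$. This is standard; apply (\cite{BMS} Lemma~7.3) to the unit ball.

\subsection{}\label{series}
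Let $E$ be a Banach space over $C$ and $r>0$ a rational number. We denote by $E\langle p^ry\rangle$ the space of series $\sum_{n\in\mN^d}x_ny^n$ with $x_n\in E$ and $p^{-r|n|}x_n\to0$, with norm $\max_n|p^{-r|n|}x_n|$. On it, $\partial_i=\partial/\partial y_i$ has norm at most $|p^r|$. The union of these spaces over all $r>0$ is denoted by $E\langle y\rangle^\dagger$.

\begin{lem}[Poincar\'e lemma]\label{poincare}
The complex $\mK(\partial_1,\dots,\partial_d;E\langle y\rangle^\dagger)$ is a resolution of $E$.
\end{lem}

Since $|1/k|\leq k$, termwise integration in $y_d$ maps $E\langle p^ry\rangle$ into $E\langle p^{r'}y\rangle$ for $r'<r$. So $\partial_d$ is surjective. Its kernel is the same space in $d-1$ variables, and we conclude by induction. \qed

\section{Faltings' almost purity theorem}\label{sec-pur}

\subsection{}\label{setting}
The hypotheses are those of (\cite{AG} 6.2). We are given a fine saturated monoid $P$ with $P^\gp$ free, and $\lambda\in P$ such that $\mN\to P$, $1\mapsto\lambda$, is injective and saturated. The group $\Lambda=P^\gp/\mZ\lambda$ has torsion of order prime to $p$; let $d$ be its rank. The scheme $X=\Spec(R)$ is connected, has non-empty special fibre, and is \'etale over $\co_K[P]/(e^\lambda-\pi)$. It carries the logarithmic structure defined by $P$, and $X^\circ$ is the locus where this structure is trivial. A last condition, (C$_6$) in {\em loc.\ cit.}, makes the generic fibre smooth with a normal crossings boundary. We keep it in order to quote \ref{purity}, and do not use it otherwise.

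A fine logarithmic scheme which is smooth and saturated over $\co_K$ is flat and logarithmically regular. Hence it is normal, and its logarithmic structure is trivial on a dense open set (\cite{Ka89} 4.5; \cite{Ka94} 4.1, 8.2). The same holds after any finite extension of $K$. In particular $R$ is a normal domain in which the $e^t$ are nonzero.

\subsection{}\label{rings}
Fix an algebraic closure, containing $\oK$, of the fraction field $F$ of $R$. Let $\oF$ be its maximal subextension \'etale over $X^\circ$, and $\oR$ the integral closure of $R$ in $\oF$. Fix a multiplicative system of roots $e^{t/n}\in\oR$ $(t\in P,\ n\geq1)$, and put $\pi_n=e^{\lambda/n}$. Let $R_n\subset\oR$ be the ring generated by $R$, $\co_\oK$ and the $e^{t/n}$ $(t\in P)$. Put $R_{p^\infty}=\bigcup_m R_{p^m}$ and $R_\infty=\bigcup_n R_n$, and let $F_n$, $F_{p^\infty}$, $F_\infty$ be the fraction fields. We set
\[
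\Delta=\Gal(\oF/F_1),\qquad H=\Gal(\oF/F_{p^\infty}),\qquad \Sigma=\Gal(\oF/F_\infty),\qquad\Gamma=\Delta/H .
\]
(Our $\Gamma$ is the group $\Delta_{p^\infty}$ of \cite{AG}.) By Kummer theory, $H/\Sigma$ has order prime to $p$.

For $t\in P$, define $\chi_t\colon\Delta\to\mZ_p$ by $g(e^{t/p^m})=\zeta_{p^m}^{\chi_t(g)}e^{t/p^m}$. It is additive in $t$, and $\chi_\lambda=0$. Choose $t_1,\dots,t_d\in P$ giving a basis of $\Lambda\otimes\mZ_p$, and put $\chi_i=\chi_{t_i}$. Then $\chi=(\chi_1,\dots,\chi_d)$ has kernel $H$.

\begin{lem}\label{kummer}
The rings $R_{p^m}$ are normal, $\chi\colon\Gamma\to\mZ_p^d$ is an isomorphism, and $R_{p^\infty}$ is the direct sum of its eigenspaces for the characters of finite order of $\Gamma$.
\end{lem}

For $n=p^m$, put $T_n=\co_\oK[\frac1nP]/(e^{\lambda/n}-\pi_n)$. Apply \ref{setting} over $K(\pi_n)$, of which $\pi_n$ is a uniformizer. We find that every \'etale $T_n$-algebra is a finite product of normal domains, flat over $\co_\oK$, with generic fibres of dimension $d$. This applies to the $T_1$-algebra $R\otimes_{\co_K}\co_\oK$. Its quotient $R_1$ is a domain containing $R$, hence is one of the factors. So it also applies to the $T_n$-algebra $D=R_1\otimes_{T_1}T_n$.

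The map $\Spec(D)\to\Spec(R_1)$ is finite. By dimension, it is surjective on each component. It is injective on points of characteristic $p$, because $D$ is generated by $p^m$-th roots, and $\Spec(R_1)$ has such points. So $D$ is a normal domain. The surjection $D\to R_n$ is injective on $R_1$, hence bijective.

The ring $T_n$ is graded by $\Lambda/n\Lambda$, with $e^{t/n}$ in degree $t$ and $T_1$ in degree $0$. Hence so is $R_n$. Every character of $\Lambda/n\Lambda$ therefore defines an $R_1$-automorphism of $R_n$, which shows that $\chi$ is surjective. The graded pieces are the eigenspaces. \qed

\subsection{}\label{operators}
Let $A$, $A'$ and $B$ be the $p$-adic completions of $R_1$, $R_{p^\infty}$ and $\oR$. They are torsion-free. By normality, $\oR^\Delta=R_1$ and $\oR^H=R_{p^\infty}$, and the inclusions of these rings in $\oR$ stay injective modulo any nonzero $a\in\co_\oK$. Hence $A_\mQ\subset A'_\mQ\subset B_\mQ$ isometrically, and $A_\mQ\cap B=A$.

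Let $(\gamma_i)$ be the basis of $\Gamma$ dual to $(\chi_i)$. We define operators $\pr_i$ and $J_i$ on the eigenspace of a character $\nu$. If $\nu(\gamma_i)=1$, put $\pr_i=1$ and $J_i=0$. Otherwise put $\pr_i=0$ and $J_i=(\nu(\gamma_i)-1)^{-1}$. By \ref{kummer} and \eqref{estimates} these operators extend to $A'_\mQ$. They commute with each other and with $\Gamma$, and
\begin{equation}\label{gap}
(\gamma_i-1)\pr_i=J_i\,\pr_i=0,\quad(\gamma_i-1)J_i=1-\pr_i,\quad\|\pr_i\|\leq1,\quad\|J_i\|\leq\omega^{-1}.
\end{equation}
The product $\pr_1\cdots\pr_d$ is a projector onto $A_\mQ$.

\begin{teo}[Faltings, \cite{Fa02} \S2b]\label{purity}
Let $L_\infty$ be the field generated over $F$ by all the $e^{t/n}$. For every finite extension $L$ of $L_\infty$ in $\oF$, the ring $\oR\cap L$ is almost \'etale over $\oR\cap L_\infty$.
\end{teo}

We use only the following well-known consequence: {\em the ideal $\Tr_{L/L_\infty}(\oR\cap L)$ contains every $\pi_n$.} To see it, recall that for each $m$, almost \'etaleness provides $a_k,b_k\in\oR\cap L$ with $\pi_mx=\sum_k\Tr(xa_k)b_k$ for all $x\in L$. Put $x=1$ and take norms. This shows that $\pi_m^{[L:L_\infty]}$ lies in the ideal generated by the $\Tr(a_k)$.

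\begin{cor}\label{traces}
Let $S$ be a closed subgroup of $H$. For every open normal subgroup $U$ of $S$ and every real $\kappa>1$, there is $c\in\oR^U_\mQ$ with $|c|\leq\kappa$ and $\sum_{s\in S/U}s(c)=1$.
\end{cor}

Call a closed subgroup of $\Gal(\oF/F)$ {\em good} if it has this property. By taking partial traces, it suffices to check the property for arbitrarily small $U$. The group $\Gal(\oF/L_\infty)$ is good by \ref{purity}.

A closed subgroup $S'$ of a good group $S$ is good. For if $c$ works for $U\subset S$, the sum of the $s(c)$ over representatives $s$ of $S'U\backslash S$ works for $U\cap S'\subset S'$. So $\Sigma$ is good, and it remains to treat $H$.

Given $U\subset H$, choose $c$ for $U\cap\Sigma\subset\Sigma$. Intersect $U$ with the stabilizers of the conjugates of $c$ under $H$; this does not change $U\cap\Sigma$. Then $\sum_{h\in H/U}h(c)=[H:\Sigma U]$, which is a $p$-adic unit, and we divide $c$ by it. \qed

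\subsection{}\label{measure}
The group $\Delta$ is the fundamental group of a smooth connected variety over $\oK$, so it is topologically finitely generated (\cite{SGA7} II 2.3.1). Hence $H$ has a fundamental system of open normal subgroups $H=H_0\supset H_1\supset\cdots$. Fix $\kappa>1$. Let $a_m$ be given by \ref{traces} for $H_m\subset H_{m-1}$ and the bound $\kappa^{1/2^m}$. Put $c_0=1$ and $c_m=a_1\cdots a_m$. Then $c_m$ is fixed by $H_m$, $|c_m|\leq\kappa$, and $\sum_{h\in H_{m-1}/H_m}h(c_m)=c_{m-1}$. So the rule
\[
\mu(gH_m)=g(c_m)\qquad(g\in\Delta)
\]
defines a $B_\mQ$-valued measure on each coset of $H$ in $\Delta$. {\em These measures have total mass $1$, are bounded by $\kappa$, and satisfy $\mu(gU)=g(\mu(U))$.} Continuous functions with values in a Banach $B_\mQ$-module are integrated against them by Riemann sums.

\begin{prop}\label{average}
Let $W$ be a Banach $B_\mQ$-module, with $|bx|\leq|b||x|$, on which $\Delta$ acts continuously by semilinear isometries.
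\begin{itemize}
\item[{\rm (i)}] For $x\in W$ and $\kappa>1$, there is $x'\in W^H$ with $|x'-x|\leq\kappa\sup_{h\in H}|h(x)-x|$.
\item[{\rm (ii)}] We have $B_\mQ^H=A'_\mQ$.
\item[{\rm (iii)}] Inflation $\rC^\bullet(\Gamma,W^H)\to\rC^\bullet(\Delta,W)$ is a quasi-isomorphism.
\end{itemize}
\end{prop}

(i) Take $x'=\int_Hh(x)\,d\mu(h)$.

(ii) For $W=B_\mQ$, the map $x\mapsto x'$ is a continuous projector onto $W^H$. It sends $x\in\oR^{H_m}$ to $\sum_{h\in H/H_m}h(c_mx)$, which lies in $R_{p^\infty}[\frac1p]$. The claim follows by density.

(iii) Use homogeneous cochains, that is, continuous equivariant maps $f\colon\Delta^{q+1}\to W$. The inflated ones are those which factor through $\Gamma^{q+1}$. Put
\begin{align*}
(\Pi f)(g_0,\dots,g_q)&=\int f(u_0,\dots,u_q),\\
(sf)(g_0,\dots,g_{q-1})&=\sum_{k=0}^{q-1}(-1)^k\int f(g_0,\dots,g_k,u_k,\dots,u_{q-1}),
\end{align*}
where each $u_j$ is integrated over $g_jH$. These maps are equivariant, and they are continuous as uniform limits of Riemann sums. Since the masses are $1$, $\Pi$ is a projector onto the inflated cochains, and the usual prism identity integrates to $ds+sd=\Pi-1$. \qed

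\section{Higgs--Tate torsors and algebras}\label{sec-HT}

\subsection{}\label{torsor}
We recall the construction of (\cite{AG} \S9, 10.3, 12.1). Fontaine's ring $\cA_2(\oR)$ is the quotient of ${\rm W}(\oR^\flat)$ by the square of the kernel of its projection onto $B$. It is a square-zero extension of $B$ by the free module $\xi B$, where $\xi=[p^\flat]-p$. One defines $\cA_2(\co_\oK)$ in the same way. In this ring,
\begin{equation}\label{w}
[\epsilon^a]=1+aw\xi\quad(a\in\mZ_p),\qquad\text{where }w\in\co_C\text{ and }|w|=\omega .
\end{equation}
Indeed $[\epsilon]-1=([\epsilon^{1/p}]-1)\sum_{k=0}^{p-1}[\epsilon^{k/p}]$. The first factor maps to $\zeta_p-1$, and the second generates the same ideal as $\xi$ (\cite{BMS} Example~3.16).

We give $\cA_2(\oR)$ the logarithmic structure with chart $t\mapsto[(e^{t/p^m})_m]$, and write $\tilde t$ for the section defined by $t\in P$. The group $\Delta$ acts by $g(\tilde t)=[\epsilon^{\chi_t(g)}]\,\tilde t$. The logarithmic structure of $\cA_2(\co_\oK)$ is generated by $\tilde\lambda$. Put $\Omega=\xi^{-1}\widetilde\Omega^1_{R/\co_K}\otimes_RA$, where $\widetilde\Omega^1$ denotes logarithmic differentials. It is free over $A$ on the $\xi^{-1}d\log t_i$.

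Fix a logarithmically smooth lifting $\widetilde X$ of $X\otimes\co_C$ over $\cA_2(\co_\oK)$. The $\cA_2(\co_\oK)$-morphisms $\Spec(\cA_2(\oR))\to\widetilde X$ which extend $\Spec(B)\to X\otimes\co_C$ form a $\Delta$-equivariant torsor under $\Hom_A(\Omega,B)$ (\cite{Ka89} 3.9). The {\em Higgs--Tate algebra} $\cC$ is the $B$-algebra of polynomial functions on this torsor. For rational $r>0$, let $\cC^{(r)}$ be the subalgebra generated by the affine functions whose linear part is divisible by $p^r$. Let $\hcC^{(r)}$ be its $p$-adic completion, and $\cC^\dagger=\bigcup_{r>0}\hcC^{(r)}$. These rings carry an action of $\Delta$, and an equivariant $B$-derivation $\nabla$ induced by the universal derivation $\cC\to\cC\otimes_A\Omega$.

\begin{prop}[cf.\ \cite{AG} 10.17]\label{coordinates}
There are coordinates in which $\cC^{(r)}=B[p^ry_1,\dots,p^ry_d]$ and
\[
g(y_i)=y_i-w\chi_i(g)\quad(g\in\Delta),\qquad\nabla=\sum_i\partial_i\otimes\xi^{-1}d\log t_i .
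\]
In particular $\hcC^{(r)}_\mQ=B_\mQ\langle p^ry\rangle$, the action of $\Delta$ on it is continuous and isometric, and the kernel of $\nabla$ on $\cC^\dagger$ is $B$.
\end{prop}

Smooth liftings of an affine logarithmic scheme are isomorphic (\cite{Ka89} 3.14). So we may take for $\widetilde X$ the lifting which is \'etale over $\cA_2(\co_\oK)\otimes_{\mZ[\mN]}\mZ[P]$. By \'etaleness, $t\mapsto\tilde t$ then defines a point of the torsor. The coordinates centred at this point are given by $\psi^*(t_i)=(1+\xi y_i(\psi))\,\tilde t_i$, and $y_i$ has linear part $\xi^{-1}d\log t_i$. Applying $g$ and using \eqref{w}, we get $y_i(g\psi)=g(y_i(\psi))+w\chi_i(g)$. Since $(gy_i)(g\psi)=g(y_i(\psi))$, this is the stated formula. \qed

\section{Galois cohomology}\label{sec-coh}

\begin{teo}[Tsuji; cf.\ \cite{AG} 11.7]\label{acyclic}
We have $(\cC^\dagger)^\Delta=A$, and the complex $\varinjlim_{r\to0}\rC^\bullet(\Delta,\hcC^{(r)}_\mQ)$ is a resolution of $A_\mQ$.
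\end{teo}

Put $E=A'_\mQ\langle p^ry\rangle$. By \ref{average} and \ref{koszul}, the cohomology of $\Delta$ in $\hcC^{(r)}_\mQ$ is that of $\mK(\gamma_1-1,\dots,\gamma_d-1;E)$. On $E$ we have $\gamma_i=\sigma_i\tau_i$, where $\sigma_i$ is the action on coefficients and $\tau_i$ is the translation $y_i\mapsto y_i-w$. By Taylor's formula,
\[
\tau_i-1=-w\,v_i\,\partial_i,\qquad v_i=\sum_{k\geq1}\frac{(-w\partial_i)^{k-1}}{k!}.
\]
Since $\|\partial_i\|<1$, \eqref{estimates} gives $\|v_i-1\|<1$. Hence $v_i$ is invertible and $\|\tau_i-1\|<\omega$.

Let $\pr_i$ and $J_i$ act on coefficients. We have a $\Gamma$-stable decomposition
\[
E=A_\mQ\langle p^ry\rangle\ \oplus\ \bigoplus_{i=1}^d\pr_1\cdots\pr_{i-1}(1-\pr_i)E .
\]
On the summand of index $i$, the operator $J_i(\gamma_i-1)=1+J_i\sigma_i(\tau_i-1)$ is invertible by \eqref{gap}. So $\gamma_i-1$ is bijective there, and the Koszul complex of this summand is acyclic. On the first summand, $\gamma_i-1=-wv_i\partial_i$. So its Koszul complex is isomorphic to $\mK(\partial_1,\dots,\partial_d;A_\mQ\langle p^ry\rangle)$, compatibly with $r$.

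The second assertion now follows from \ref{poincare}. In degree $0$ it gives $(\cC^\dagger)^\Delta=A_\mQ\cap B=A$. \qed

\section{Dolbeault representations}\label{sec-dolb}

\subsection{}\label{functors}
Let $(\bA,\bB,\bC)$ be either $(A,B,\cC^\dagger)$, the {\em integral} case, or $(A_\mQ,B_\mQ,\cC^\dagger_\mQ)$, the {\em rational} case. A {\em representation} is a finite projective $\bB$-module $M$ with a continuous semilinear action of $\Delta$. A {\em Higgs module} is a finite projective $\bA$-module $N$ with a field $\theta=\sum_i\theta_i\otimes\xi^{-1}d\log t_i$, where the $\theta_i$ are commuting endomorphisms. Its {\em Dolbeault complex} is $N\otimes_A\wedge^\bullet\Omega=\mK(\theta_1,\dots,\theta_d;N)$. We put
\[
\mH(M)=(M\otimes_\bB\bC)^\Delta,\qquad\mV(N)=(N\otimes_\bA\bC)^{\theta+\nabla=0}.
\]
The first has the Higgs field induced by $\nabla$, and the second the action of $\Delta$ induced by that on $\bC$.

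\begin{defi}[\cite{AG} 12.11, 12.12, 12.16, 12.18]\label{dolbeault}
A representation $M$ is {\em Dolbeault} if $\mH(M)$ is finite projective over $\bA$ and $\mH(M)\otimes_\bA\bC\to M\otimes_\bB\bC$ is bijective. A Higgs module $N$ is {\em solvable} if $\mV(N)$ is finite projective over $\bB$ and $\mV(N)\otimes_\bB\bC\to N\otimes_\bA\bC$ is bijective.
\end{defi}

\begin{lem}\label{criterion}
A Higgs module $N$ is solvable if and only if the formal series
\[
\cE(y)=\exp\Big(-\sum_iy_i\theta_i\Big)=\sum_{n\in\mN^d}\frac{(-\theta)^n}{n!}\,y^n
\]
lies in $\End(N)\otimes_\bA\bC$. In that case $\mV(N)$ is functorially isomorphic to $N\otimes_\bA\bB$, where $g\in\Delta$ acts by
\begin{equation}\label{action}
\exp\Big(w\sum_i\chi_i(g)\theta_i\Big)\otimes g .
\end{equation}
This action is continuous.
\end{lem}

Embed $N\otimes\bC$ in $(N\otimes B_\mQ)[[y]]$. There, the equations $(\partial_i+\theta_i)f=0$ are equivalent to $f=\cE(y)f(0)$.

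Suppose that $N$ is solvable. Setting $y=0$ in the isomorphism of \ref{dolbeault} shows that every $x\in N$ is the constant term of an element of $\mV(N)$. So $\cE(y)$ lies in $\Hom(N,N\otimes\bC)=\End(N)\otimes\bC$.

Conversely, if $\cE(y)$ lies in this ring, so does its inverse $\cE(-y)$. Then $\mV(N)=\cE(y)(N\otimes\bB)$, and $N$ is solvable. For $x\in N\otimes\bB$, the constant term of $g(\cE(y)x)$ is $\cE(-w\chi(g))g(x)$, which is \eqref{action}. The action is continuous because $\cE$ converges on the closed unit polydisc. \qed

\begin{prop}\label{equivalence}
In both the integral and the rational case, $\mH$ and $\mV$ are quasi-inverse equivalences between Dolbeault representations and solvable Higgs modules.
\end{prop}

Let $M$ be a representation and $N$ a Higgs module. Suppose given a $\bC$-linear isomorphism $M\otimes\bC\simeq N\otimes\bC$ which respects $\Delta$ and carries $\nabla$ to $\theta+\nabla$. We have $\bC^\Delta=\bA$ by \ref{acyclic} and $\bC^{\nabla=0}=\bB$, and $M$ and $N$ are projective. So taking invariants gives $\mH(M)\simeq N$, and taking kernels of the Higgs fields gives $M\simeq\mV(N)$. The two maps of \ref{dolbeault} become the given isomorphism and its inverse. Thus $M$ is Dolbeault and $N$ is solvable.

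This applies, functorially, to $(M,\mH(M))$ when $M$ is Dolbeault. It applies to $(\mV(N),N)$ when $N$ is solvable, since the action on $\mV(N)$ is continuous by \ref{criterion}. \qed

\begin{prop}\label{comparison}
For a rational Dolbeault representation $M$, there is a canonical functorial isomorphism $\rC^\bullet(\Delta,M)\simeq\mH(M)\otimes_A\wedge^\bullet\Omega$ in the derived category of $A_\mQ$-modules.
\end{prop}

Put $N=\mH(M)$. As in (\cite{AG} 12.26), both complexes map to the total complex of
\[
D^{a,b}=\varinjlim_{r\to0}\ \rC^a(\Delta,M\otimes_B\hcC^{(r)})\otimes_A\wedge^b\Omega .
\]
We show that both maps are quasi-isomorphisms. Let $E$ be the Banach space $\rC^a(\Delta,M)$. Since $\Delta$ is compact, $\rC^a(\Delta,M\langle p^ry\rangle)=E\langle p^ry\rangle$. So $D^{a,\bullet}$ is a resolution of $E$ by \ref{poincare}.

The isomorphism $N\otimes\bC\simeq M\otimes\bC$ and its inverse are defined over $\hcC^{(r)}_\mQ$ for small $r$, because $M$ and $N$ are finite projective. For such $r$,
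\[
\rC^\bullet(\Delta,M\otimes_B\hcC^{(r)})=N\otimes_{A_\mQ}\rC^\bullet(\Delta,\hcC^{(r)}_\mQ).
\]
So $D^{\bullet,b}$ is a resolution of $N\otimes\wedge^b\Omega$ by \ref{acyclic}. \qed

\section{Small representations}\label{sec-small}

\begin{defi}[\cite{AG} 13.1, 13.2, 13.4, 13.5]\label{small}
An integral representation $M$ is {\em small} if it has a basis which is $\Delta$-invariant modulo $p^\alpha M$, for some rational $\alpha>\frac2{p-1}$. An integral Higgs module $N$ is {\em small} if it is free and $\theta_i(N)\subset p^\beta N$ for all $i$, for some rational $\beta>\frac1{p-1}$.

A rational representation is {\em small} if it is spanned by a $\Delta$-stable $B$-submodule $M^\circ$ which is generated by finitely many elements invariant modulo $p^\alpha M^\circ$. A rational Higgs module is {\em small} if it is spanned by a finitely generated $A$-submodule $N^\circ$ with $\theta_i(N^\circ)\subset p^\beta N^\circ$ for all $i$. The bounds on $\alpha$ and $\beta$ are the same.
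\end{defi}

\begin{prop}\label{small-solvable}
A small Higgs module $N$, integral or rational, is solvable, and $\mV(N)$ is small.
\end{prop}

In the integral case put $N^\circ=N$. By \eqref{estimates}, $\theta^n/n!$ maps $N^\circ$ into $p^{(\beta-\frac1{p-1})|n|}N^\circ$. So $\cE(y)\in\End(N)\otimes_A\hcC^{(r)}$ for $0<r<\beta-\frac1{p-1}$, and \ref{criterion} applies.

Put $\alpha=\beta+\frac1{p-1}$. The endomorphism $u=w\sum_i\chi_i(g)\theta_i$ maps $N^\circ$ into $p^\alpha N^\circ$. By \eqref{estimates} so does $u^k/k!$ for all $k\geq1$, and hence so does $\exp(u)-1$. By \eqref{action}, a basis of $N$, or in the rational case a finite generating set of $N^\circ$, shows that $\mV(N)$ is small. \qed

\begin{prop}[Tsuji; cf.\ \cite{AG} 13.24]\label{solvable-small}
A rational Higgs module is solvable if and only if it is small. Every rational Dolbeault representation is small.
\end{prop}

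Let $N$ be solvable. By \ref{criterion}, there is $r>0$ such that $p^{-r|n|}\theta^n/n!$ tends to $0$ in $\End(N)\otimes B_\mQ$. It then tends to $0$ in $\End(N)$, since $A_\mQ\subset B_\mQ$ is isometric. Choose a rational $\beta$ with $\frac1{p-1}<\beta<r+\frac1{p-1}$. The numbers $p^{(r-\beta)|n|}n!$ are bounded by \eqref{estimates}, so $p^{-\beta|n|}\theta^n\to0$.

Let $N_0$ be a finitely generated $A$-submodule spanning $N$, and put $N^\circ=\sum_np^{-\beta|n|}\theta^n(N_0)$. All but finitely many terms lie in $N_0$, so $N^\circ$ is finitely generated. Clearly $\theta_i(N^\circ)\subset p^\beta N^\circ$, so $N$ is small. The other assertions follow from \ref{small-solvable} and \ref{equivalence}. \qed

\section{Descent of small representations}\label{sec-desc}

\begin{lem}\label{resolvent}
Let $S$, $Q$, $J$ be commuting bounded operators on a Banach space $E$ over $C$, with
\[
SQ=JQ=0,\qquad SJ=1-Q,\qquad\|Q\|\leq1,\qquad\|J\|<1 .
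\]
Let $T$ be an operator with $\|T-S\|<1$. Then there is an operator $G$, commuting with every bounded operator that commutes with $T$, such that
\[
\|G-Q\|<1\qquad\text{and}\qquad\|T^kG\|\leq1\quad\text{for all }k\geq0 .
\]
\end{lem}

We work in the Banach algebra of Laurent series $\sum_{k\in\mZ}u_kz^k$, where $z$ is central and the $u_k$ are bounded operators tending to $0$ as $k\to\pm\infty$. The norm is $\max_k\|u_k\|$. The given relations show that $1-zS$ has the inverse
\[
U=Q-\sum_{k\geq1}J^kz^{-k},\qquad\|U\|\leq1 .
\]
Hence $1-zT=(1-zS)\big(1-zU(T-S)\big)$ is invertible, by a geometric series. Its inverse $\sum_kG_kz^k$ differs from $U$ by an element of norm less than $1$. Take $G=G_0$, so that $\|G-Q\|<1$.

Comparing coefficients in $(1-zT)\sum_kG_kz^k=1$ gives $G_k=TG_{k-1}$ for $k\geq1$. So $T^kG=G_k$ has norm at most $1$. Finally, an operator commuting with $T$ commutes with $(1-zT)^{-1}$, hence with its coefficients. \qed

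\begin{prop}\label{basis}
Let $M$ be a small integral representation. For some $r>0$, the $\hcC^{(r)}$-module $M\otimes_B\hcC^{(r)}$ has a basis of $\Delta$-invariant elements $\Phi_j$ such that $|(\partial_i\Phi_j)(0)|<\omega$ for all $i,j$.
\end{prop}

{\em Averaging.} Take a basis of $M$ which is invariant modulo $p^\alpha M$, where $|p^\alpha|<\omega^2$. Choose $\kappa>1$, $\rho\in C$ and a rational $r>0$ such that
\[
\delta:=\kappa|p^\alpha|<|\rho|<|p^r|\,\omega^2 .
\]
By \ref{average}(i), we can make the basis vectors $H$-invariant by moving them by at most $\delta$. We obtain a basis $(x_j)$ of $M$, fixed by $H$, with $|g(x_j)-x_j|\leq\delta$ for all $g\in\Delta$. By \ref{average}(ii),
\[
E:=M_\mQ^H=\bigoplus_jA'_\mQ\,x_j .
\]

{\em Resolvents.} Let $\sigma_i$ be the operator on $E$ which applies $\gamma_i$ to the coordinates. Then $\|\gamma_i-\sigma_i\|\leq\delta$. Let $\pr_i$ and $J_i$ also act on the coordinates. By \eqref{gap}, and since $\delta<|\rho|<\omega$, Lemma~\ref{resolvent} applies to
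\[
S=(\sigma_i-1)/\rho,\qquad Q=\pr_i,\qquad J=\rho J_i,\qquad T=(\gamma_i-1)/\rho .
\]
Let $G^{(i)}$ be the resulting operator. It commutes with $\Gamma$, and therefore with the other $G^{(l)}$. Put $f_j=G^{(1)}\cdots G^{(d)}x_j$. Each $\pr_i$ fixes $x_j$, so
\begin{equation}\label{analytic}
|f_j-x_j|<1,\qquad|(\gamma-1)^nf_j|\leq|\rho|^{|n|}\quad(n\in\mN^d),
\end{equation}
where $(\gamma-1)^n=\prod_i(\gamma_i-1)^{n_i}$.

{\em Mahler series.} Put
\[
\Phi_j=\sum_{n\in\mN^d}\binom{y/w}{n}(\gamma-1)^nf_j .
\]
In $C\langle p^ry\rangle$, the element $y_i/w$ has norm $(|p^r|\omega)^{-1}>1$, and $|n!|\geq\omega^{|n|}$. So the term of index $n$ has norm at most $\big(|\rho|/(|p^r|\omega^2)\big)^{|n|}$. The series therefore converges in $M_\mQ\langle p^ry\rangle$, and $|\Phi_j-x_j|<1$. By \ref{norms}, $(\Phi_j)$ is a basis of $M\otimes_B\hcC^{(r)}$.

The group $H$ fixes each term of the series. The element $\gamma_i$ replaces $Y=y_i/w$ by $Y-1$, and acts on the coefficients by $1+(\gamma_i-1)$. So it fixes $\Phi_j$, by Pascal's rule $\binom{Y-1}{k}+\binom{Y-1}{k-1}=\binom Yk$. By continuity, $\Delta$ fixes $\Phi_j$. Finally,
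\[
(\partial_i\Phi_j)(0)=\frac1w\sum_{k\geq1}\frac{(-1)^{k-1}}k(\gamma_i-1)^kf_j .
\]
By \eqref{estimates} and \eqref{analytic}, this has norm at most $|\rho|/\omega<\omega$. \qed

\begin{teo}\label{main}
Small integral representations are Dolbeault, and small integral Higgs modules are solvable. The functors $\mH$ and $\mV$ are quasi-inverse equivalences between these two categories of small objects.
\end{teo}

Let $M$ be a small integral representation, and $(\Phi_j)$ as in \ref{basis}. Since $(\cC^\dagger)^\Delta=A$, we have $\mH(M)=\bigoplus_jA\Phi_j$, and $M$ is Dolbeault. Write $\partial_i\Phi_j=\sum_la_{ijl}\Phi_l$ with $a_{ijl}\in A$, and set $y=0$. The $\Phi_l(0)$ form a basis of $M$, so $|a_{ijl}|<\omega$. Hence $\mH(M)$ is small. The theorem now follows from \ref{small-solvable} and \ref{equivalence}. \qed

\begin{cor}[Faltings' descent, in the form of \cite{AG} 14.4]\label{descent}
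Consider the finite free $A$-modules $N$ with a continuous linear action of $\Delta/\Sigma$ which is trivial modulo $p^\alpha$ for some $\alpha>\frac2{p-1}$. The functor $N\mapsto N\otimes_AB$ is an equivalence from their category to that of small integral representations.
\end{cor}

Modulo any power of $p$, the group $1+p^\alpha\End(N)$ has $p$-power exponent. So $H/\Sigma$ acts trivially, and the action factors through $\Gamma$. The formulas $\theta_i=w^{-1}\log\gamma_i$ and $\gamma_i=\exp(w\theta_i)$ identify these modules with the small integral Higgs modules. By \eqref{action}, the functor $N\mapsto N\otimes_AB$ then becomes $\mV$, and \ref{main} applies. \qed

\end{document}
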